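\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbb A}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\vv}{\mathbb V}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Xc}{\mathcal X}
\newcommand{\lrto}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{The higher-dimensional Contou-Carr\`ere symbol and Deligne--Mumford stacks over an arbitrary ring}
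\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over any ring, every morphism from the $n$-iterated loop functor of the Milnor $K$-group of degree $n+1$ to a scheme, an algebraic space, or a Deligne--Mumford stack factors uniquely through the $n$-dimensional Contou-Carr\`ere symbol. The morphism need not be a homomorphism. We deduce this from the fact that the kernel of the symbol has no non-constant separated unramified spaces over it. For Quillen's $K$-groups and algebraic spaces, we show that the analogous property holds exactly when $n=1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider first Laurent series in one variable over a commutative ring $A$. The symbol of Contou-Carr\`ere~\cite{CC} is a homomorphism
$$
CC_1\;:\;K_2^M\big(A((t))\big)\lrto A^*\,,
$$
natural in $A$, which extends the tame symbol from fields to all rings. Over a $\Q$-algebra, for $f$ close enough to $1$, it is computed by the expression $\exp\res(\log(f)\,dg/g)$, which goes back to Deligne~\cite{Del}. This homomorphism loses much information: already for a field $A$, its kernel contains $K_2^M(A)$.

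\medskip

Osipov and Zhu~\cite{OZ} constructed the symbol in two variables, and Gorchinskiy and Osipov~\cite{GO1} treated any number $n\geqslant1$ of variables. Denote by $L^nK^M_m$ the functor $A\mapsto K^M_m\big(A((t_1))\ldots((t_n))\big)$. Boundary maps for algebraic $K$-groups give a morphism of group functors
$$
CC_n\;:\;L^nK^M_{n+1}\lrto\gm\,.
$$
The main theorem of~\cite{GO1} (Theorems~8.7 and~8.10 there) states that over a ring $R$ without $\Z$-torsion, all characters of $L^nK^M_{n+1}$ are powers of $CC_n$. The same authors later replaced the target $\gm$ by a flat commutative group scheme in which any two points have a common affine neighborhood~\cite{GO3},~\cite{GO4}. Levashev~\cite{Lev} obtained a characterization in which the Steinberg relations are replaced by invariance under continuous automorphisms. In all these results $R$ is torsion free and the maps considered are multiplicative.

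\medskip

We now describe our results. Let $R$ be any ring and let $\Xc$ be any Deligne--Mumford stack over $R$. We prove that composition with $CC_n$ is an equivalence
\begin{equation}\label{eq:main}
\Hom_R\big((\gm)_R,\Xc\big)\stackrel{\sim}\lrto\Hom_R\big((L^nK^M_{n+1})_R,\Xc\big)\,,
\end{equation}
see Theorem~\ref{theor:main}. Here $L^nK^M_{n+1}$ is regarded as a functor to \emph{sets}, and no flatness, separatedness, or finiteness is required of $\Xc$. For $m>n+1$, all morphisms from $L^nK_m^M$ to $\Xc$ are constant.

In particular, the theorems of~\cite{GO1},~\cite{GO3},~\cite{GO4} hold for all rings and all group schemes. Also, every regular function on $L^nK^M_{n+1}$ is a Laurent polynomial in $CC_n$, see Corollary~\ref{cor:groups}. All open subfunctors, closed subfunctors, and finite \'etale covers of $L^nK^M_{n+1}$ come from $\gm$, see Corollary~\ref{cor:covers}. This includes non-abelian and wildly ramified covers in positive characteristic.

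For an arbitrary algebraic stack, we prove that~\eqref{eq:main} is fully faithful. We do not decide whether it is then essentially surjective. Finally, the symbol $CC_n$ is also defined on Quillen's $K$-group of degree $n+1$. We show that it remains universal there for morphisms to algebraic spaces when $n=1$, and that this fails for every $n\geqslant2$, see Theorem~\ref{theor:Quillen}.

\medskip

The proof in~\cite{GO1} passes to $R\otimes\Q$ and recovers a character from its differential. This is not available in our setting. Instead, we show that an unramified space over $\Ker(CC_n)$, subject to a mild separatedness condition, has a unique section through each of its points, see Theorem~\ref{theor:key}. We construct the section first in infinitesimal directions and then along curves. Then we show that the result does not depend on the curves chosen. The basic observation is that a symbol $\{a,g\}$ vanishes when $a$ is a root of unity and $g$ is divisible by its order, while roots of unity are dense in $\gm$ over every ring.

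Several ingredients are adapted from earlier work. The passage from series to Laurent polynomials with nilpotent coefficients is the idea behind the thick ind-cones of~\cite{GO1}. The reduction to symbols $\{f,t_1,\ldots,t_n\}$ is modeled on Parshin's calculation of topological $K$-groups~\cite{Par}. Our identities between symbols are forms of the Dennis--Stein relations~\cite{DS} and of the five-term relation.

\medskip

Sections~\ref{sect:notation} and~\ref{sect:symbols} fix notation and recall the facts on symbols that we need. Section~\ref{sect:unram} gives a fiberwise criterion for an unramified morphism to have a section. The infinitesimal lifting property is proved in Section~\ref{sect:inf}. Lifting along curves and triviality of monodromy are proved in Section~\ref{sect:geom}. The main theorems are stated and proved in Section~\ref{sect:main}, and Section~\ref{sect:Quillen} deals with Quillen's $K$-groups.

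\section{Notation and terminology}\label{sect:notation}

Rings are commutative and have a unit. An ideal $I$ is \emph{nilpotent} if $I^d=0$ for some $d$. A \emph{geometric point} is a point with values in an algebraically closed field. A \emph{functor over $R$} is a functor from $R$-algebras to sets, and the index in $G_A$ means restriction to $A$-algebras. For an affine scheme $Y$, we write $G(Y)$ for $G\big(\OO(Y)\big)$.

Algebraic spaces and stacks are understood as in~\cite{St}, with no separation conditions. A morphism of algebraic spaces is \emph{unramified} if it is formally unramified and locally of finite type. The diagonal of a Deligne--Mumford stack is representable and unramified.

Let $Z\to G$ be a morphism of functors and let $\eta\in G(A)$. A \emph{lift} of $\eta$ is an element of $Z(A)$ over $\eta$. We say that $Z\to G$ is unramified (respectively, separated) if all fibers $Z_\eta:=Z\times_G\Spec(A)$ are algebraic spaces unramified (respectively, separated) over $A$.

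For $\eta,\eta'\in G(A)$, we write $\eta\approx\eta'$ if these elements become equal over a faithfully flat finitely presented $A$-algebra. Over an algebraically closed field this is just equality.

We fix integers $n\geqslant1$ and $m\geqslant n+1$.

\section{Iterated Laurent series and symbols}\label{sect:symbols}

\subsection{Invertible series}

Put $\LL^n(A):=A((t_1))\ldots((t_n))$. Order $\Z^n$ lexicographically, comparing the last coordinates first. Then $\LL^n(A)$ consists of the series $\sum a_lt^l$, $l\in\Z^n$, with well-ordered support. For an ideal $I\subset A$, let $\LL^n(I)$ be the ideal of series with coefficients in $I$. It is nilpotent if $I$ is.

Let $\vv_+(A)$ be the group of series $1+h$ with $h$ supported in positive exponents. Let $\vv_-(A)$ be the group of series $1+h$ with $h$ nilpotent and supported in negative exponents. By~\cite[Prop.\,4.3]{GO1}, any $f\in\LL^n(A)^*$ can be written, after decomposing $A$ into a finite product of rings, as
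\begin{equation}\label{eq:decomp}
f=a\,f_+f_-\,t^l\,,\qquad a\in A^*,\quad f_\pm\in\vv_\pm(A),\quad l\in\Z^n\,.
\end{equation}
Over a field, $\vv_-$ is trivial and $\nu(f):=l$ is a valuation.

\begin{defin}
A \emph{standard curve} over $A$ is a triple $(C,c_0,g)$ equal either to $(\gm,1,s)$ or to $(\Ab^1,0,1+sh)$, where $s$ is the coordinate on the $A$-scheme $C$ and $1+h\in\vv_+(A)\cup\vv_-(A)$.
\end{defin}

In both cases, $g\in\LL^n\big(\OO(C)\big)^*$ and $g(c_0)=1$.

\subsection{The kernel of the Contou-Carr\`ere symbol}

The Milnor ring $K^M_*(B)$ is the tensor algebra of $B^*$ modulo the Steinberg relations $\{f,1-f\}=0$, where $f,1-f\in B^*$. We write it additively and put $F_r:=L^nK^M_r$. By~\cite[Rem.\,7.5, Lem.\,7.8]{GO1}, in $F_2(A)$ we have
\begin{equation}\label{eq:anti}
\{f,g\}=-\{g,f\}\,,\qquad \{f,f\}=\{-1,f\}\,,\qquad\{-f,f\}=0\,.
\end{equation}

Define $\Theta\colon\gm\to F_{n+1}$ by $\Theta(a):=\{a,t_1,\ldots,t_n\}$. Until Section~\ref{sect:Quillen}, we use only that $CC_n$ is a morphism of group functors with $CC_n\circ\Theta=\mathrm{id}$, see~\cite[Def.\,8.6, Rem.\,8.9]{GO1}. Define a group functor $N$ and a projection $p\colon F_m\to N$ by
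$$
\begin{array}{lll}
N:=\Ker(CC_n)\,,&p:=\mathrm{id}-\Theta\circ CC_n&\mbox{if }m=n+1\,,\\
N:=F_m\,,&p:=\mathrm{id}&\mbox{if }m>n+1\,.
\end{array}
$$
Put $[f_1,\ldots,f_m]:=p\{f_1,\ldots,f_m\}$.

\begin{lemma}\label{lemma:symbols}
Let $A$ be a ring.
\begin{itemize}
\item[(i)] Zariski locally on $\Spec(A)$, any element of $N(A)$ is a sum of elements $[g(c),f_2,\ldots,f_m]$, where $(C,c_0,g)$ is a standard curve and $c\in C(A)$.
\item[(ii)] For $a\in A^*$ and $l_1,\ldots,l_m\in\Z^n$, we have $[at^{l_1},t^{l_2},\ldots,t^{l_m}]\approx0$.
\item[(iii)] Let $r\geqslant1$ be an integer invertible in $A$ and let $\zeta\in A$ satisfy $\zeta^r=1$. Then $\{\zeta,g\}\approx0$ for all $g\in A^*\cdot\vv_+(A)$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $m>n$, a symbol whose $m$ entries are among $t_1,\ldots,t_n$ has two equal entries. By~\eqref{eq:anti}, one of them can be replaced by $-1$. Together with~\eqref{eq:decomp}, this proves~$(i)$. It also reduces~$(ii)$ to the elements $[a,t_{j_2},\ldots,t_{j_m}]$. If the indices are distinct, then $m=n+1$ and this element is $\pm p\Theta(a)=0$. Otherwise the symbol is a multiple of $\{a,-1\}$, which vanishes after adjoining a square root of $a$.

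For~$(iii)$, the binomial series shows that $\vv_+(A)$ is $r$-divisible. Hence $g$ becomes an $r$-th power over a finite free extension of $A$.
\end{proof}

\section{Auxiliary results on unramified morphisms}\label{sect:unram}

\subsection{Infinitesimal neighborhoods}

Let $T\to Y$ be an unramified morphism from an algebraic space to a scheme. A \emph{chart} is an \'etale $Y$-morphism $T_0\to T$, where $T_0$ is a closed subscheme of an affine scheme $V$ \'etale over $Y$. By the local structure of unramified morphisms~\cite[Ch.\,V, Th.\,1]{Ray}, charts cover $T$.

\begin{rmk}\label{rmk:unique}
\hspace{0cm}
\begin{itemize}
\item[(i)] The diagonal of $T\to Y$ is an open embedding. Hence two $Y$-morphisms $W\to T$ are equal if they agree at all geometric points. If $T\to Y$ is separated and $W$ is connected, one geometric point is enough. We use this uniqueness constantly.
\item[(ii)] Let $Y$ be a smooth connected variety and let $T$ be connected, separated, and \'etale over $Y$. Then $T$ is a smooth irreducible scheme. If $T\to Y$ is birational, for example if it has a section over a non-empty open set, then it is an open embedding. Indeed, every component of $T\times_YT$ dominates $Y$ and so meets the diagonal, which is open and closed.
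\end{itemize}
\end{rmk}

\begin{lemma}\label{lemma:closed}
Let $T$ be unramified over a ring $A$, let $I\subset A$ be nilpotent, and let $\bar z\in T(A/I)$. There is an ideal $J\subset A$ such that for any $A$-algebra $A'$, the image of $\bar z$ in $T(A'/IA')$ extends to $T(A')$ if and only if $JA'=0$.
\end{lemma}
\begin{proof}
The section $\bar z$ is an open embedding into $T_{A/I}$. Any extension factors through the corresponding open subspace $T'\subset T$. Being a nilpotent thickening of $\Spec(A/I)$, the space $T'$ is affine. The map $A\to\OO(T')$ is surjective modulo $I$, hence surjective. Take $J$ to be its kernel.
\end{proof}

Let $V$ be a smooth affine $A$-scheme and let $v\in V(A)$. Denote by $V^0_v$ the union of the connected components of fibers that meet $v$. It is open~\cite[15.6.5]{EGA}, its fibers are geometrically integral, and its formation commutes with base change.

\begin{lemma}\label{lemma:dense}
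A function on $V$ that vanishes on all infinitesimal neighborhoods of $v$ vanishes on $V^0_v$.
\end{lemma}
\begin{proof}
The pair $(V,v)$ comes from a similar pair over a Noetherian subring $A_0\subset A$. Let $W$ be the corresponding model of $V^0_v$ and let $W_d$ be the infinitesimal neighborhoods of its section. All these schemes are flat over $A_0$. It is enough to show that for every $A_0$-module $M$, the map
$$
\Gamma(W,M\otimes_{A_0}\OO_W)\lrto\prod_d M\otimes_{A_0}\OO(W_d)
$$
is injective, and then to take $M=A$. Both sides are left exact in $M$, and the source commutes with filtered colimits. So we may assume successively that $M$ is finitely generated, that $M=A_0/\mathfrak p$ for a prime $\mathfrak p$, and that $M$ is the residue field at $\mathfrak p$. In the last case, apply Krull's intersection theorem to the integral fiber of $W$.
\end{proof}

\subsection{A fiberwise criterion}

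\begin{prop}\label{prop:spread}
Let $Y$ be a smooth affine $A$-scheme with geometrically connected fibers and let $T\to Y$ be unramified. Assume the following:
\begin{itemize}
\item[$(*)$] if $A'$ is an $A$-algebra and $y,y'\in Y(A')$ agree modulo a nilpotent ideal $I$, then any lift of $y$ to $T$ agrees modulo $I$ with a lift of $y'$.
\end{itemize}
Then the following holds.
\begin{itemize}
\item[(i)] If $A$ is an algebraically closed field, then $T\to Y$ is \'etale.
\item[(ii)] Let $e\in T(A)$. Suppose that for each geometric point $x$ of $\Spec(A)$, the morphism $T_x\to Y_x$ is separated and has a section $\sigma_x$ through $e_x$. Then $T\to Y$ has a section through $e$.
\end{itemize}
\end{prop}
\begin{proof}
Take a chart $T_0\subset V$, an $A$-algebra $A'$, and $v\in T_0(A')$. We claim that the open subscheme $V^0_v\subset V_{A'}$ is contained in $(T_0)_{A'}$. Let $V_d$ be an infinitesimal neighborhood of $v$ in $V_{A'}$. Apply~$(*)$ to the two morphisms $V_d\to\Spec(A')\stackrel{v}\to V\to Y$ and $V_d\subset V_{A'}\to Y$. We see that the second one has a lift to $T$ that extends $v$. It lifts further to $T_0$, because $T_0\to T$ is \'etale. By uniqueness, the resulting morphism $V_d\to T_0\subset V$ is the natural one. Now the claim follows from Lemma~\ref{lemma:dense}.

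$(i)$ By the claim, $T_0$ is a union of connected components of $V$.

$(ii)$ The sections $\sigma_x$ are unique. Call a morphism to $T$ \emph{good} if it sends all geometric points to points of these sections. If $v$ as above is good, then $V_v^0\to T$ is good, because its fibers over $A'$ are geometrically connected. If, besides, $A'$ is smooth over $A$, then $V^0_v$ is smooth over $Y$.

By uniqueness and descent, all good morphisms from smooth $Y$-schemes glue to a good section over an open subset $U\subset Y$. Letting $\Spec(A')$ run over affine open subsets of the \'etale $A$-schemes $T_0\times_{T,e}\Spec(A)$, we see that $U$ contains the image of $e$. Thus $U$ is dense in each fiber of $Y$.

Let $y$ be a geometric point of $Y$ over $x$. Choose a chart and a point $\tilde y$ of $T_0$ over $\sigma_x(y)$. The scheme $(T_0)_x\times_{T_x}Y_x$ is \'etale over $Y_x$, so its component through $\tilde y$ contains a point $w$ lying over $U$. Let $\Spec(A')$ be a neighborhood of $w$ in the smooth $A$-scheme $T_0\times_TU$ and let $v\in T_0(A')$ be the tautological point, which is good. Since $\tilde y$ and $w$ lie in the same component of $V_x$, the image of $V^0_v\to Y$ contains $y$. Therefore $U=Y$.
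\end{proof}

\section{Infinitesimal properties of the kernel}\label{sect:inf}

\subsection{Negligible elements}

\begin{defin}
A morphism of functors $\pi\colon Z\to N_A$ is \emph{admissible} if it is unramified and $Z_k\to N_k$ is separated for every algebraically closed field $k$ over $A$. A \emph{pair} over $A$ is an admissible $Z$ together with a lift $e\in Z(A)$ of $0$.
\end{defin}

\begin{rmk}\label{rmk:approx}
\hspace{0cm}
\begin{itemize}
\item[(i)] Admissibility is preserved by extension of scalars and by replacing $\pi$ with $\pm(\pi-\xi)$, where $\xi\in N(A)$. So any point of $Z$ can play the role of $e$. We refer to this as \emph{translation}.
\item[(ii)] If $\eta\approx\eta'$, then the fppf sheaves $Z_\eta$ and $Z_{\eta'}$ coincide on a covering sieve. Hence there is a canonical isomorphism between them, which is the identity on geometric points. In particular, any $\eta\approx0$ has a lift that equals $e$ at all geometric points. We call it the \emph{constant lift}.
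\end{itemize}
\end{rmk}

\begin{defin}
An element $\eta\in N(A)$ is \emph{negligible} if for any $A$-algebra $A'$ and any pair $(Z,e)$ over $A'$, the element $\eta_{A'}$ has a lift that equals $e$ at all geometric points.
\end{defin}

By translation, negligible elements form a group subfunctor of $N$. If $\eta$ vanishes modulo a nilpotent ideal $I$, then the condition on the lift means that it agrees with $e$ modulo $I$.

We say that a collection of homomorphisms $A\to A_i$ is \emph{dense} if there is a homomorphism $A_0\to A$ such that the map $A'\otimes_{A_0}A\to\prod_iA'\otimes_{A_0}A_i$ is injective for all $A_0$-algebras $A'$. The following collections are clearly dense:
\begin{itemize}
\item[(a)] a Zariski covering, or a faithfully flat extension (with $A_0=A$);
\item[(b)] $A_0[s,s^{-1}]\to A_0[s]/(s^{r^d}-1)$, $d\geqslant1$, for a fixed $r\geqslant2$;
\item[(c)] $A_0[s]\to A_0[s,s^{-1},(1-s)^{-1}]$;
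\item[(d)] $A_0[s]\to A_0[s]/(s^d)$, $d\geqslant1$;
\item[(e)] the quotients of $A_0[x_j;\,j\in J]/(x_j;\,j\in J)^d$ obtained by setting all but finitely many variables equal to zero.
\end{itemize}

\begin{lemma}\label{lemma:test}
Suppose that $\eta\in N(A)$ vanishes modulo a nilpotent ideal $I$ and becomes negligible over each member of a dense collection $A\to A_i$. Then $\eta$ is negligible.
\end{lemma}
\begin{proof}
Let $(Z,e)$ be a pair over an $A$-algebra $A'$ and put $D:=A'\otimes_{A_0}A$. Extend $(Z,e)$ to $D$ through the first factor and $\eta$ through the second one. Then $e$ is a section of $Z_{\eta_D}$ modulo $ID$. The ideal $J\subset D$ of Lemma~\ref{lemma:closed} maps to zero in each $A'\otimes_{A_0}A_i$, whence $J=0$. So $\eta_D$ has a lift congruent to $e$. It remains to apply the multiplication map $D\to A'$.
\end{proof}

\subsection{Relations between symbols}

For $\alpha,\beta\in F_2(A)$, write $\alpha\equiv\beta$ if $p\big((\alpha-\beta)\,\omega\big)$ is negligible for all $\omega\in F_{m-2}(A)$.

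\begin{lemma}\label{lemma:relations}
Let $I\subset A$ be nilpotent, $x\in\LL^n(I)$, and $v=t^l$ with $l\ne0$. Then:
\begin{itemize}
\item[(i)] $\{a,1-x\}\equiv0$ for $a\in A^*$;
\item[(ii)] $\{1-x,1-bx\}\equiv0$ for $b\in A$;
\item[(iii)] $\{1-x,1-bv\}\equiv\{v,1-bvx\}+\big\{\frac{1-x}{1-bv},1-bvx\big\}$ for $b\in I$;
\item[(iv)] $\{1-cv^r,v\}\equiv0$ for $c\in I$ and $r\geqslant1$.
\end{itemize}
\end{lemma}
\begin{proof}
All these symbols vanish modulo $I$, so Lemma~\ref{lemma:test} applies to them.

$(i)$ By~(a), we may assume that some $r\in\{2,3\}$ is invertible in $A$. Then the group $1+\LL^n(I)$ is $r$-divisible, so $\{s,1-x\}$ vanishes over $A[s]/(s^{r^d}-1)$ for all $d$. Use~(b) and put $s=a$.

$(ii)$ We may replace $b$ by a variable. By~(c), we may then assume that $b$ and $1-b$ are invertible. Expand the Steinberg relation
$$
\Big\{\frac{-b}{1-b}\,(1-x),\ \frac{1}{1-b}\,(1-bx)\Big\}=0\,.
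$$
The symbol of the two constants is zero, and the two mixed terms are covered by~$(i)$.

$(iii)$ Both $v$ and $1-v$ are invertible, and hence so are
$$
w:=\frac{v(1-x)(1-b)}{(1-vx)(1-bv)}\,,\qquad 1-w=\frac{(1-v)(1-bvx)}{(1-vx)(1-bv)}\,.
$$
Thus $S(x,b):=\{w,1-w\}$ is zero. Expanding $S(x,b)-S(x,0)-S(0,b)+S(0,0)$ by bilinearity and using antisymmetry, we get
\begin{align*}
\{w,1-bvx\}&=\Big\{\frac{1-x}{1-vx},1-bv\Big\}+\Big\{\frac{1-b}{1-bv},1-vx\Big\}\\
&=\{1-x,1-bv\}+\{1-b,1-vx\}\,.
\end{align*}
Now discard the terms with the entry $1-b$ by~$(i)$, and the term $\{1-vx,1-bvx\}$ by~$(ii)$.

$(iv)$ Put $x=b$ in~$(iii)$. By~$(i)$ and~$(ii)$, we obtain $\{v,1-b^2v\}\equiv0$ for any nilpotent $b$. Over a finite free extension of $A$, we have $1-cv^r=\prod_{i=1}^r(1-b_i^2v)$ with $b_i^{2r}=c$. We conclude by~(a).
\end{proof}

\subsection{Infinitesimal lifting}

\begin{prop}\label{prop:inf}
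Let $I\subset A$ be nilpotent. Then every element in the kernel of $N(A)\to N(A/I)$ is negligible.
\end{prop}
\begin{proof}
Units and Steinberg relations lift along $\LL^n(A)\to\LL^n(A/I)$. Hence the kernel of $F_m(A)\to F_m(A/I)$ is generated by symbols with an entry in $1+\LL^n(I)$. So we need to show that $\eta=[f_1,\ldots,f_m]$ is negligible when $f_1\in1+\LL^n(I)$.

\medskip

{\it Step 1.} By~(a), formula~\eqref{eq:decomp}, and Lemma~\ref{lemma:relations}$(i)$, we may assume that each $f_i$ with $i\geqslant2$ is either a monomial $t^l$ or an element $1+h_i$ of $\vv_\pm(A)$. Replace each $1+h_i$ by $1+sh_i$. We obtain an element of $N(A[s])$ that vanishes modulo $I$ and specializes to $\eta$. By~(d), it is enough to treat its images over the rings $A[s]/(s^d)$. Changing $A$ and $I$, we may thus assume that every entry is a monomial or lies in $1+\LL^n(I)$.

Let $I^d=0$. For the entries of the second kind, replace the non-zero coefficients of $f_i-1$ by independent variables $x_j$. The supports do not change, so we obtain an element over $\Z[x_j;\,j\in J]/(x_j;\,j\in J)^d$ that specializes to $\eta$. By~(e), we may assume that these entries are Laurent polynomials.

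\medskip

{\it Step 2.} Let $U_r$ be the group of Laurent polynomials in $1+\LL^n(I^r)$. Descending induction on $r$ shows that $U_r$ is generated by the binomials $1-ct^l$ with $c\in I^r$. We claim that for $f\in U_r$ and $g\in U_1$, there are $u_1,\ldots,u_n\in U_1$ such that
$$
\{f,g\}\equiv\{u_1,t_1\}+\ldots+\{u_n,t_n\}\,.
$$
This is trivial when $I^r=0$, and we again use descending induction. We may assume that $g=1-bt^l$ with $b\in I$. For $l=0$, apply Lemma~\ref{lemma:relations}$(i)$. For $l\ne0$, apply Lemma~\ref{lemma:relations}$(iii)$ with $f=1-x$. Since $1-bvx\in U_{r+1}$, the induction hypothesis applies to the last term there.

Using the claim repeatedly, we reduce to $\eta=[f,t^{l_2},\ldots,t^{l_m}]$ with $f=1-ct^l$, $c\in I$.

\medskip

{\it Step 3.} By~\eqref{eq:anti} and Lemma~\ref{lemma:relations}$(i)$, modulo negligible elements, $\eta$ is a multilinear alternating function of $l_2,\ldots,l_m\in\Z^n$. Hence it vanishes if $m>n+1$. If $m=n+1$, it is enough to consider a single basis of $\Z^n$. For $l=0$, the standard basis gives $p\Theta(1-c)=0$. For $l\ne0$, choose a basis such that $l$ is a positive multiple of $l_2$, and apply Lemma~\ref{lemma:relations}$(iv)$.
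\end{proof}

\section{Geometric properties of the kernel}\label{sect:geom}

\subsection{Liftable families}

\begin{defin}
Let $Y$ be a smooth affine $A$-scheme with geometrically connected fibers and a base point $y_0\in Y(A)$. A \emph{family} on $Y$ is an element $\gamma\in N(Y)$ with $\gamma(y_0)=0$. It is \emph{liftable} if for any $A$-algebra $A'$ and any pair $(Z,e)$ over $A'$, it has a lift in $Z(Y_{A'})$ with value $e$ at $y_0$.
\end{defin}

Such a lift is unique. Any family $\gamma\approx0$ is liftable, and liftability is preserved by pull-back along pointed morphisms.

\begin{lemma}\label{lemma:liftable}
Let $\gamma$ be a family on $Y$ over $A$.
\begin{itemize}
\item[(i)] To prove that $\gamma$ is liftable, it is enough to consider pairs over algebraically closed fields. For such a pair, $Z_\gamma$ is separated and \'etale over $Y_{A'}$.
\item[(ii)] Let $\gamma$ be liftable, let $Z$ be admissible over $A$, and let $z\in Z(Y)$ be a lift of some $\gamma'\in N(Y)$. Then $\gamma'\pm\gamma$ has a lift with value $z(y_0)$ at $y_0$. In particular, liftable families on $Y$ form a group.
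\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ By Proposition~\ref{prop:inf} and translation, $Z_\gamma$ satisfies~$(*)$. Apply Proposition~\ref{prop:spread}.

$(ii)$ By translation over the ring $\OO(Y)$, the element $\gamma'(y_1)\pm\gamma(y_2)$ of $N(Y\times Y)$ has a lift equal to $z(y_1)$ for $y_2=y_0$. Restrict it to the diagonal.
\end{proof}

\subsection{Lifting along standard curves}

In the next three lemmas, $k$ is an algebraically closed field and $q\colon(F_m)_k\to N_k$ is any morphism of group functors. By $\omega$ we denote an arbitrary element of $F_*(k)$ of the appropriate degree. These data are stable under extension of $k$. So by Lemma~\ref{lemma:liftable}$(i)$, in the proofs we may fix a pair $(Z,e)$ over $k$ itself.

\begin{lemma}\label{lemma:constant}
Let $(C,c_0,g)$ be a standard curve over $k$. The family $\gamma(a,c)=q\big(\{a,g(c)\}\,\omega\big)$ on $\gm\times C$ with base point $(1,c_0)$ is liftable. So are its restrictions to the curves $\gm\times\{c\}$ and $\{a\}\times C$, with base points $(1,c)$ and $(a,c_0)$.
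\end{lemma}
\begin{proof}
Let $T$ be the connected component of $Z_\gamma$ that contains the point $e$ over $(1,c_0)$. It contains the constant lift over $\gm\times\{c_0\}$. By Lemma~\ref{lemma:symbols}$(iii)$, for each root of unity $\zeta\in k$, there is a constant lift over $\{\zeta\}\times C$. It meets the previous one, so it also lies in $T$.

Let $T'\subset T$ be a quasi-compact open subset that contains the constant lift over $\gm\times\{c_0\}$. The generic fiber of $T'\to\gm$ is smooth, irreducible, and has a rational point, so it is geometrically irreducible. Hence $T'_\zeta$ is irreducible for almost all $\zeta$. Then $T'_\zeta$ lies in the constant lift over $\{\zeta\}\times C$, which is open and closed in $T_\zeta$. Thus $T'\to\gm\times C$ is injective over infinitely many curves $\{\zeta\}\times C$. Since it is finite \'etale over a dense open set, it is birational.

By Remark~\ref{rmk:unique}(ii), $T$ is an open subset of $\gm\times C$. We have $\gamma(\zeta a,c)\approx\gamma(a,c)$. By Remark~\ref{rmk:approx}(ii), multiplication by $\zeta$ lifts to an automorphism of $Z_\gamma$. It preserves the constant lift over $\gm\times\{c_0\}$ and hence preserves $T$. So each intersection $T\cap(\gm\times\{c\})$ is open, contains $(1,c)$, and is invariant under all roots of unity. Therefore $T=\gm\times C$, which gives the lift. This lift is constant on $\gm\times\{c_0\}$ and on $\{1\}\times C$, whence the last assertion.
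\end{proof}

\begin{lemma}\label{lemma:binomial}
Let $v=t^l$ with $l>0$. The family $q\big(\{1-av,v\}\,\omega\big)$ on $\Ab^1$, with coordinate $a$ and base point $0$, is liftable.
\end{lemma}
\begin{proof}
On $Y=\{(a,b)\in\Ab^2\mid a\ne1\}$, consider the symbol
$$
\delta:=\Big\{w,\frac{1-abv}{1-bv}\Big\}\,,\qquad w:=-\frac{1-a}{1-bv}\,.
$$
This is the usual expression for the Dennis--Stein symbol $\langle a,bv\rangle$. By~\eqref{eq:anti}, it vanishes on the axes $a=0$ and $b=0$. Where $a$ is invertible, we have $\frac aw+\frac{1-abv}{1-a}=1$. Using also $\{w,-w\}=0$, we get
$$
\delta=\Big\{w,\frac{1-abv}{1-a}\Big\}=\Big\{a,\frac{1-abv}{1-a}\Big\}=\{a,1-abv\}\,.
$$
On the line $b=1$, we have $vw+\frac{1-av}{1-v}=1$, whence $\delta=\{1-av,v\}$ there.

By Lemma~\ref{lemma:constant} with $g=1-sv$ and $s=ab$, the element $q\big(\{a,1-abv\}\,\omega\big)$ has a lift $z$ over $\gm\times\Ab^1$ equal to $e$ on $b=0$. Consider the connected component of $Z_{q(\delta\omega)}$ that contains the constant lifts over the two axes. It contains the restriction of $z$ to $a\ne0,1$. So it maps onto $Y$, and by Remark~\ref{rmk:unique}(ii) it maps isomorphically. This gives a lift $z'$ over $Y$ that agrees with $z$ for $a\ne0,1$.

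For invertible $a$, the relation $\{av,1-av\}=0$ gives $\{a,1-av\}=\{1-av,v\}$. Hence the restrictions of $z$ and $z'$ to $b=1$ glue to the required lift.
\end{proof}

\begin{lemma}\label{lemma:series}
Let $1+h\in\vv_+(k)$. The family $q\big(\{1+sh,t_1,\ldots,t_n\}\,\omega\big)$ on $\Ab^1$ with base point $0$ is liftable.
\end{lemma}
\begin{proof}
Put $\Gamma(f):=q\big(\{f,t_1,\ldots,t_n\}\,\omega\big)$.

\medskip

{\it Step 1.} We show that $\Gamma(1-st^l)$ is liftable for $l>0$. If $l$ is primitive, complete it to a basis of $\Z^n$. By~\eqref{eq:anti}, we have $\{t_1,\ldots,t_n\}=\{t^l\}\,\omega_1+\{-1\}\,\omega_2$ for some $\omega_1,\omega_2$, and Lemmas~\ref{lemma:binomial} and~\ref{lemma:constant} apply.

In general, let $l=rl'$ with $l'>0$ primitive. Then $1-s^rt^l$ is a product of factors $1-\zeta st^{l'}$, so $\Gamma(1-s^rt^l)$ is liftable. The scheme $\{s_1^r=s_2^r\}\subset\Ab^2$ is connected, and the two pull-backs of the lift to it agree at the origin. Hence they are equal, and the lift descends along the faithfully flat morphism $s\mapsto s^r$.

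\medskip

{\it Step 2.} Let $S$ be the semigroup generated by the support of $h$. By Neumann's lemma~\cite{Neu}, $S$ is well-ordered and each of its elements is a sum of two elements of $S$ in only finitely many ways. The series $1+\sum_{l\in S}x_lt^l$ form a group functor represented by the affine space $\Ab^S$. Thus $\Gamma\in N(\Ab^S)$.

Choose a chart $T_0\subset V$ of $Z_\Gamma\to\Ab^S$ and a $k$-point of $T_0$ above the point $e$ over the origin. Since $V$ is finitely presented over $\Ab^S$, we have $V=V'\times\Ab^{S\smallsetminus S'}$, where $S'\subset S$ is finite and $V'$ is \'etale over $\Ab^{S'}$. The chosen point has the form $(v',0)$. Adding to $S'$ all summands of its elements, we may assume that $(S\smallsetminus S')+S\subset S\smallsetminus S'$.

By Proposition~\ref{prop:inf}, each infinitesimal neighborhood of the origin in $\Ab^{S\smallsetminus S'}$ lifts to $Z_\Gamma$ through $e$, and hence to $T_0$ through $(v',0)$. By uniqueness, this lift is $x\mapsto(v',x)$. A polynomial that vanishes on all these neighborhoods is zero. Therefore $\{v'\}\times\Ab^{S\smallsetminus S'}\subset T_0$. So the restriction of $\Gamma$ to $\Ab^{S\smallsetminus S'}$ has a lift through $e$.

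\medskip

{\it Step 3.} Eliminating the exponents from $S'$ in increasing order, we can write
$$
1+sh=f(s)\prod_{l\in S'}\big(1-c_l(s)t^l\big)\,,
$$
where $c_l\in sk[s]$, the series $f(s)-1$ is supported in $S\smallsetminus S'$, and $f(0)=1$. By Step~2, $\Gamma\big(f(s)\big)$ has a lift through $e$. By Step~1, the finitely many families $\Gamma\big(1-c_l(s)t^l\big)$ are liftable. We conclude by Lemma~\ref{lemma:liftable}$(ii)$.
\end{proof}

\begin{prop}\label{prop:curves}
For any ring $A$, any standard curve $(C,c_0,g)$ over $A$, and any $f_2,\ldots,f_m\in\LL^n(A)^*$, the family $[g,f_2,\ldots,f_m]$ on $C$ is liftable.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:liftable}, we may assume that $A=k$ is an algebraically closed field and that each $f_i$ lies in $k^*$, lies in $\vv_+(k)$, or equals some $t_j$. By~\eqref{eq:anti}, we may also assume that no $t_j$ occurs twice.

Let $g=s$. If all $f_i$ are among the $t_j$, use Lemma~\ref{lemma:symbols}$(ii)$. Otherwise use Lemma~\ref{lemma:constant}.

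Let $g=1+sh$, so that $1+h\in\vv_+(k)$. If some $f_i$ lies in $k^*$, use Lemma~\ref{lemma:constant} again. Otherwise reorder the entries so that for $1\leqslant j\leqslant n$, either $f_{j+1}=t_j$ or $f_{j+1}\in\vv_+(k)$. In the second case, write $f_{j+1}=(f_{j+1}t_j)/t_j$. This reduces us to the case $f_{j+1}=u_jt_j$ with $u_j\in\vv_+(k)$ for all $j\leqslant n$.

By~\cite[Theor.\,6.8, Cor.\,3.7]{GO2}, the substitution $t_j\mapsto u_jt_j$ defines an automorphism $\phi$ of the $A'$-algebra $\LL^n(A')$, functorial in a $k$-algebra $A'$. It preserves the leading term of every series, so $1+\phi^{-1}(h)\in\vv_+(k)$. Apply Lemma~\ref{lemma:series} to $\phi^{-1}(h)$ and $q=p\circ\phi$.
\end{proof}

\subsection{Triviality of monodromy}

Let $k$ be an algebraically closed field, put $K:=\LL^n(k)$, and let $Z$ be admissible over $k$. Let $\gamma$ be a liftable family on $Y$ and let $y\in Y(k)$. For $z\in Z(k)$ over $\xi\in N(k)$, take the lift of $\xi+\gamma$ with value $z$ at $y_0$, and denote its value at $y$ by $\tau_\gamma(y)z$. The maps $\tau_\gamma(y)\colon Z(k)\to Z(k)$ are compatible with pull-back along pointed morphisms and have two further properties.
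\begin{itemize}
\item[(T1)] They commute with each other, and $\tau_{\gamma+\gamma'}(y)=\tau_\gamma(y)\tau_{\gamma'}(y)$. Indeed, both compositions of $\tau_\gamma(y)$ and $\tau_{\gamma'}(y')$ are computed by lifting $\xi+\gamma(y)+\gamma'(y')$ over $Y\times Y'$. In particular, these maps are bijective.
\item[(T2)] If $j\colon Y'\to Y$ is a morphism from a connected affine variety and $j^*\gamma\approx0$, then $\tau_\gamma$ is constant on $j\big(Y'(k)\big)$. Indeed, all lifts of $\xi+j^*\gamma$ are constant.
\end{itemize}
We write the commutative group generated by these bijections additively.

Let $E\subset K$ be a finite-dimensional subspace of series supported in positive exponents, and let $l\in\Z^n$. Denote by $Y_{E,l}\simeq\gm\times E$ the variety of series $a(1+h)t^l$, $h\in E$, with base point $t^l$. On $Y=Y_{E,l_1}\times\ldots\times Y_{E,l_m}$, consider the tautological element $\beta=[f_1,\ldots,f_m]$, where $f_i=a_i(1+h_i)t^{l_i}$. It vanishes at the base point by Lemma~\ref{lemma:symbols}$(ii)$.

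The family $\beta$ is liftable. To see this, expand it by multilinearity. Up to sign, each non-zero term is the value of a family from Proposition~\ref{prop:curves} over the ring $\OO(Y)$, either with $g=s$ at $c=a_i$, or with $g=1+sh_i$ at $c=1$. Lift that family through $e$ and evaluate at $c$. Over the base point of $Y$ we have $c=c_0$ or $g=1$, so the resulting lift takes the value $e$ there.

For $f_1,\ldots,f_m\in K^*$, put
$$
\tau(f_1,\ldots,f_m):=\tau_\beta(f_1,\ldots,f_m)\,,
$$
where $E$ is large enough. This does not depend on $E$.

\begin{prop}\label{prop:monodromy}
The map $\tau$ is multilinear and satisfies the Steinberg relations. The resulting homomorphism from $F_m(k)$ factors through $p$. Thus $N(k)$ acts on $Z(k)$, lifting its action on itself by translations.
\end{prop}
\begin{proof}
Multiplication of series is a pointed morphism $Y_{E,l}\times Y_{E,l'}\to Y_{E+E\cdot E,\,l+l'}$, so multilinearity follows from~(T1). By~(T2) and Lemma~\ref{lemma:symbols}$(ii)$, $\tau$ vanishes when one entry is a constant and all others are monomials $t^l$. In particular, the assertion about $p$ follows once the Steinberg relations are proved.

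Suppose that two consecutive entries are $f$ and $1-f$. By~(T2), we may move all other entries to monomials. Fix these monomials and denote the resulting bilinear function of the two remaining entries by $\tau(f,g)$. Let $\zeta\in k$ be a root of unity. By~\eqref{eq:anti} and Lemma~\ref{lemma:symbols}$(ii),(iii)$, we have $\beta\approx0$ along the pairs $(f,f)$ and along the pairs $(\zeta,f)$, as $f$ varies in $Y_{E,l}$. Moving $f$ to $t^l$, we get $\tau(f,f)=\tau(\zeta,f)=0$. Hence $\tau$ factors through $\bigwedge^2K^*$, and the function $\mu(f):=\tau(f,1-f)$ satisfies
\begin{equation}\label{eq:mu}
\mu(1-f)=\mu(f^{-1})=-\mu(f)\,.
\end{equation}
We need to show that $\mu=0$.

If $\nu(f)=\nu(1-f)=0$, then $f=a+h$, where $a\in k\smallsetminus\{0,1\}$ and $h$ is supported in positive exponents. By~(T2), $\mu(a'+sh)$ is constant for $(a',s)\in(\Ab^1\smallsetminus\{0,1\})\times\Ab^1$. So $\mu(f)=\mu(\zeta)=0$, where $\zeta\ne1$.

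If $\nu(f)=l>0$, then $f=a(1+h)v$ with $v=t^l$. By~(T2), $\mu\big(a'(1+sh)v\big)$ is constant for $(a',s)\in\gm\times\Ab^1$. So $\mu(f)=\mu(v)$. Take $a\in k\smallsetminus\{0,1\}$. We have
$$
1-\frac{1-a}{1-av}=\frac{a(1-v)}{1-av}\,,\qquad 1-\frac{1-v}{1-av}=\frac{(1-a)v}{1-av}\,.
$$
Expanding in $\bigwedge^2K^*$, we obtain the five-term relation
$$
\mu(a)+\mu(v)+\mu(1-av)+\mu\Big(\frac{1-a}{1-av}\Big)+\mu\Big(\frac{1-v}{1-av}\Big)=0\,.
$$
By the above, its terms are $0$, $\mu(v)$, $-\mu(v)$, $0$, $-\mu(v)$. Thus $\mu(v)=0$.

The remaining cases $\nu(1-f)>0$ and $\nu(f)<0$ follow from~\eqref{eq:mu}.
\end{proof}

\section{Main results}\label{sect:main}

\subsection{Universal property}

\begin{theor}\label{theor:key}
Let $R$ be any ring, let $Z\to N_R$ be admissible, and let $e\in Z(R)$ be a lift of $0$. Then there is a unique section $\sigma\colon N_R\to Z$ with $\sigma(0)=e$.
\end{theor}

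The proof is given in Subsection~\ref{subsect:proof}. First we derive the consequences. For a functor $G$ and a stack $\Xc$ over $R$, by $\Hom_R(G,\Xc)$ we denote the groupoid of morphisms of fibered categories.

\begin{theor}\label{theor:main}
Let $R$ be any ring and let $\Xc$ be a stack over $R$ with representable unramified diagonal, for example a scheme, an algebraic space, or a Deligne--Mumford stack. Then composition with $CC_n$ is an equivalence
$$
\Hom_R\big((\gm)_R,\Xc\big)\stackrel{\sim}\lrto\Hom_R\big((L^nK^M_{n+1})_R,\Xc\big)\,,
$$
with quasi-inverse $\Phi\mapsto\Phi\circ\Theta$. For $m>n+1$, the natural functor $\Xc(R)\to\Hom_R\big((L^nK^M_m)_R,\Xc\big)$ is an equivalence.
\end{theor}
\begin{proof}
For $m=n+1$, the morphism $(p,CC_n)$ identifies $F_{n+1}$ with $N\times\gm$. So a morphism from $(F_{n+1})_R$ is the same as a morphism from $N$ over the ring $R[s,s^{-1}]$. Thus, for all $m$, it is enough to show that over every ring $R$, the functor $\Xc(R)\to\Hom_R(N_R,\Xc)$ is an equivalence.

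Take $x\in\Xc(R)$ and $\Phi\colon N_R\to\Xc$. Let $Z(A)$ consist of all $(\eta,\iota)$, where $\eta\in N(A)$ and $\iota$ is an isomorphism $x_A\to\Phi(\eta)$. Then $Z\to N_R$ is unramified. Over an algebraically closed field $k$, the automorphism group $\Delta$ of $x_k$ is unramified, so it is a disjoint union of copies of $\Spec(k)$. The isomorphism $Z_k\times\Delta\simeq Z_k\times_{N_k}Z_k$ identifies the diagonal with the closed subfunctor $Z_k\times\{1\}$. Hence $Z$ is admissible.

By Theorem~\ref{theor:key}, every isomorphism $x\to\Phi(0)$ extends uniquely to an isomorphism from the constant morphism $x$ to $\Phi$. This gives both full faithfulness and essential surjectivity.
\end{proof}

\begin{corol}\label{cor:groups}
For any ring $R$ and any group algebraic space $G$ over $R$, the morphisms of group functors $(L^nK^M_{n+1})_R\to G$ are exactly the compositions of $CC_n$ with homomorphisms $(\gm)_R\to G$. In particular, every character is a locally constant integer power of $CC_n$. Besides,
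$$
\Hom_R\big((L^nK^M_{n+1})_R,\Ab^1_R\big)=R[CC_n,CC_n^{-1}]\,.
$$
\end{corol}
\begin{proof}
Apply Theorem~\ref{theor:main} to $G$ and to $\Ab^1$, and note that $\Theta$ is a homomorphism.
\end{proof}

\begin{corol}\label{cor:covers}
Over any ring $R$, pull-back along $CC_n$ is an equivalence between the categories of separated unramified morphisms to $(\gm)_R$ and to $(L^nK^M_{n+1})_R$. In particular, it identifies open subfunctors, closed subfunctors, and finite \'etale covers of these two functors.
\end{corol}
\begin{proof}
As above, regard such a morphism as $Z\to N$ over $R[s,s^{-1}]$. Let $Z_0$ be its fiber at $0$. For $e\in Z_0(A)$, let $\sigma_e$ be the section over $N_A$ through $e$. By Theorem~\ref{theor:key} and translation, each point of $Z(A)$ lies on a unique section. Hence $(e,\eta)\mapsto\sigma_e(\eta)$ is an isomorphism $Z_0\times N\to Z$, natural in $Z$.
\end{proof}

\begin{rmk}
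For any algebraic stack $\Xc$, the functor~\eqref{eq:main} is fully faithful. Indeed, isomorphisms between two constant morphisms $x,x'$ on $N$ are morphisms from $N$ to the algebraic space $\Isom(x,x')$, and these are constant. Our proof of essential surjectivity depends on uniqueness of lifts. It does not apply, for instance, to the stack of line bundles.
\end{rmk}

\subsection{Proof of Theorem~\ref{theor:key}}\label{subsect:proof}

\begin{proof}
{\it Step 1.} We prove uniqueness. Let $k$ be an algebraically closed field over $R$. By Lemma~\ref{lemma:symbols}$(i)$, each element of $N(k)$ is joined to $0$ by a chain of connected curves in $N_k$. Since $Z_k\to N_k$ is separated and unramified, two sections through $e$ agree on $N(k)$. So they agree at all geometric points and are equal.

\medskip

{\it Step 2.} Let $A$ be an $R$-algebra. Call a lift $z\in Z(A)$ of $\eta\in N(A)$ \emph{canonical} if $z_x=\tau(\eta_x)\,e$ for every geometric point $x$ of $\Spec(A)$, where $\tau$ is the action from Proposition~\ref{prop:monodromy}. A canonical lift is unique if it exists, and it remains canonical after any extension of scalars. The point $e$ is the canonical lift of $0$. Thus it is enough to show that every $\eta$ has a canonical lift. By uniqueness, this question is Zariski local on $\Spec(A)$.

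\medskip

{\it Step 3.} By Lemma~\ref{lemma:symbols}$(i)$, it remains to prove the following. If $\xi$ has a canonical lift $z$, then so does $\xi+\gamma(c)$, where $\gamma=[g,f_2,\ldots,f_m]$ for a standard curve $(C,c_0,g)$ and $c\in C(A)$.

By Proposition~\ref{prop:curves} and translation, $\xi+\gamma$ has a lift $z'\in Z(C)$ with $z'(c_0)=z$. Let $x$ be a geometric point. The family $\gamma_x$ is a pull-back of a tautological family $\beta$. Hence the map
$$
c'\longmapsto\tau\big(g_x(c'),f_{2,x},\ldots,f_{m,x}\big)\,z_x
$$
is given by a lift of $\xi_x+\gamma_x$ over $C_x$. Its value at $c_0$ is $z_x$, since $g(c_0)=1$. By uniqueness, this lift is $z'_x$. Therefore
$$
z'(c)_x=\tau\big(\gamma(c)_x\big)\,z_x=\tau\big(\xi_x+\gamma(c)_x\big)\,e\,,
$$
so the lift $z'(c)$ is canonical.
\end{proof}

\section{Relation to algebraic $K$-groups}\label{sect:Quillen}

By its definition in~\cite{GO1}, the symbol $CC_n$ factors through the morphism $\det\circ\,\partial^n\colon L^nK_{n+1}\to\gm$, where $K_{n+1}$ is Quillen's $K$-group and $\partial^n$ is the composition of $n$ boundary maps. We denote this morphism also by $CC_n$.

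We use the following facts from~\cite{Wei}.
\begin{itemize}
\item[(K1)] For a nilpotent ideal $J\subset B$, the kernel of $K_2(B)\to K_2(B/J)$ is generated by the Dennis--Stein symbols $\langle x,y\rangle$ with $x\in J$, $y\in B$. They satisfy $\langle x,y\rangle+\langle x,y'\rangle=\langle x,y+y'-xyy'\rangle$, and $\langle x,y\rangle=\{1-xy,y\}$ for $y\in B^*$. The group $K_2$ of a local ring is generated by Steinberg symbols. See~\cite[Ch.\,III, \S\,5]{Wei}.
\item[(K2)] The group $K_2\big(A((t))\big)$ is generated by the images of $K_2\big(A[[t]]\big)$, $K_2\big(A[t^{-1}]\big)$, and $K_1(A)\cdot t$. This follows from Karoubi's Mayer--Vietoris sequence for $A[t]\to A[[t]]$ and the fundamental theorem for $A[t,t^{-1}]$. See~\cite[Ch.\,V, \S\S\,7,\,8]{Wei}.
\end{itemize}

\begin{theor}\label{theor:Quillen}
\hspace{0cm}
\begin{itemize}
\item[(i)] For any ring $R$ and any algebraic space $X$ over $R$, every morphism of functors $\Phi\colon(LK_2)_R\to X$ factors uniquely through $CC_1$.
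\item[(ii)] For $n\geqslant2$, there is a character of $(L^nK_{n+1})_\C$ that does not factor through $CC_n$.
\end{itemize}
\end{theor}
\begin{proof}
$(i)$ Let $N'\subset LK_2$ be the kernel of $CC_1$ and put $p':=\mathrm{id}-\Theta\circ CC_1$. Call $\eta\in N'(A)$ a \emph{period} if $\Phi(\xi+\eta)=\Phi(\xi)$ for all $A$-algebras $A'$ and all $\xi\in LK_2(A')$. Periods form a group subfunctor, and being a period is a Zariski local condition. We must show that all elements of $N'$ are periods. By Theorem~\ref{theor:main}, this holds for the elements of $N'$ that are sums of Steinberg symbols.

Let $I\subset A$ be nilpotent, $x\in\LL^1(I)$, and $y\in A((t))$. For $j$ large, $u:=t^{-j}$ and $u':=(y-u)/(1-xu)$ are invertible, and $\langle x,y\rangle=\langle x,u\rangle+\langle x,u'\rangle$. So by~(K1), the kernel of $N'(A)\to N'(A/I)$ consists of periods.

Next, we claim that $\gamma(1)-\gamma(0)$ is a period for any $\gamma\in N'(A[s])$. Take $\xi\in LK_2(A')$ and put $\varphi(s):=\Phi\big(\xi+\gamma(s)\big)$. For $c\in A'$, the locus $T_c\to\Ab^1_{A'}$ where $\varphi=\varphi(c)$ is an unramified monomorphism. By the previous paragraph, it satisfies~$(*)$. Over an algebraically closed field, the $T_c$ are open by Proposition~\ref{prop:spread}$(i)$. Any two of them meet and hence coincide, so they equal $\Ab^1$. By Proposition~\ref{prop:spread}$(ii)$, we get $T_c=\Ab^1_{A'}$ in general, which proves the claim.

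Apply the claim to $p'$ of the elements obtained by the substitutions $t\mapsto st$ in $K_2\big(A[[t]]\big)$ and $t^{-1}\mapsto st^{-1}$ in $K_2\big(A[t^{-1}]\big)$. By~(K2), modulo periods every element of $N'(A)$ lies in $p'\big(K_2(A)+K_1(A)\cdot t\big)$. By~(K1), such elements are Zariski locally sums of Steinberg symbols.

$(ii)$ Let $r\colon K_3(\C)\to\C/(2\pi i)^2\Z\simeq\C^*$ be the second Chern class in Deligne cohomology. It is non-trivial, because it refines the Borel regulator~\cite{Bei}. For a smooth connected complex curve $Y$, the Chern class of $\beta\in K_3(Y)$ lies in $H^1_{\mathcal D}\big(Y,\Z(2)\big)=\C/(2\pi i)^2\Z$. So $r(\beta_y)$ does not depend on $y\in Y(\C)$.

It follows that for a finitely generated $\C$-algebra $A$ and $\beta\in K_3(A)$, the function $y\mapsto r(\beta_y)$ is constant on the connected components of $\Spec(A)$. Hence it is an element of $A^*$. Passing to filtered colimits, we obtain a character $r\colon(K_3)_\C\to(\gm)_\C$.

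Define a character of $(L^nK_{n+1})_\C$ by $\chi(\xi):=r\big(\partial^n(\xi\cdot t_{n-1}\cdot t_n)\big)$. Take $\beta\in K_3(\C)$ with $r(\beta)\ne1$ and put $\xi:=\beta\cdot t_1\cdot\ldots\cdot t_{n-2}$. For $\alpha\in K_*\big(B[[t]]\big)$, the element $\partial(\alpha\cdot t)$ is the value of $\alpha$ at $t=0$, see~\cite[\S\,7.3]{GO1}. Therefore $\chi(\xi)=r(\beta)\ne1$. On the other hand, $\xi$ comes from $\LL^{n-1}(\C)[[t_n]]$, so $CC_n(\xi)=1$.
\end{proof}

\end{document}
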